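# Sine-Gordon equation in higher dimensions: Every meromorphic solution in (1+2) dimensions propagates rigidly

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Hirota multi-soliton solutions of the (1+2)-dimensional Sine-Gordon equation are known to propagate rigidly and to reduce to solutions of integrable equations in two dimensions. This is shown here to hold without any ansatz. If $e^{iu}$ extends to a meromorphic function of the three complex coordinates, then the solution $u$ is invariant under a translation. No condition is imposed on its growth or asymptotic behavior. The class includes all solutions built from quotients of theta functions or of any other entire functions. After a Lorentz transformation, each real solution in the class solves the two-dimensional Euclidean equation ($v<c$), the (1+1)-dimensional equation ($v>c$), or the pendulum equation with a light-like parameter ($v=c$). Only the vacua have finite energy. In (1+3) dimensions, every rigidly propagating meromorphic solution is obtained from one of the two integrable equations in two dimensions.

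## 1. Which solutions are two-dimensional? Beyond the Hirota algorithm

The Sine-Gordon equation is integrable in (1+1)-dimensional Minkowski space [1,2],

$$\partial_t^2u-\partial_x^2u+\sin u=0, \tag{1}$$

and in the Euclidean plane,

$$-\partial_x^2u-\partial_y^2u+\sin u=0. \tag{2}$$

For the (1+2)-dimensional equation,

$$\partial_t^2u-\partial_x^2u-\partial_y^2u+\sin u=0, \tag{3}$$

Hirota found that his three-soliton formula requires linearly dependent momentum vectors [3]. Kobayashi and Izutsu gave the corresponding constraint in more dimensions [4]. Zarmi showed that the Hirota solutions of Eq. (3) propagate rigidly at a constant speed $v$ [5]. He then mapped those with $v>c=1$ onto solutions of Eq. (1), and those with $v<c$ onto solutions of Eq. (2) [6]. These results concern one formula. They leave open whether a different construction could yield truly three-dimensional solutions.

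The Painlevé test does not settle this question. Weiss found that it restricts the singular manifolds of Eq. (3) to have zero curvature [7]; Euler and Lindblom give this condition as the Bateman equation [8]. The condition admits cones and tangent surfaces of arbitrary curves, as well as the cylinders that occur in two-dimensional solutions. Being local, it also says nothing about the relation between different singular manifolds. Further families of exact solutions in higher dimensions, containing arbitrary functions, are constructed in Refs. [9-11].

In this paper, the question is answered for all meromorphic solutions. A solution is called *meromorphic* if

$$w=e^{iu} \tag{4}$$

extends to a meromorphic function of the complexified coordinates on the whole space. For example, if $u=4\tan^{-1}(g/f)$ with $f$ and $g$ entire, then $w=(f+ig)^2/(f-ig)^2$ is meromorphic. The class thus contains the Hirota solutions, breathers and multiple-pole solutions. It contains every solution expressed in this way through theta functions, whatever their Riemann matrix and wave vectors. It also contains solutions of arbitrarily fast growth in the complex domain, such as $4\tan^{-1}e^{y+F(t-x)}$ with $F$ entire.

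With $\Delta=-\partial_t^2+\partial_x^2+\partial_y^2$, Eq. (3) becomes

$$2\Delta\log w=w-\frac1w. \tag{5}$$

**Theorem 1.** *Let $w\not\equiv0$ be a meromorphic solution of Eq. (5) on $\mathbb C^3$. Then $\partial_kw\equiv0$ for some constant vector $k\neq0$.*

All non-degenerate quadratic forms on $\mathbb C^3$ are equivalent. Theorem 1 therefore applies also to the static Sine-Gordon equation in three space dimensions, and to the Sinh-Gordon equation in either signature.

The proof studies the zeros and poles of $w$ together. Section 2 shows that they lie on developable surfaces. Section 3 shows that these surfaces can meet only along straight lines, which determines their global arrangement. Characteristic surfaces, which the Painlevé test omits, are treated in Appendix I. Section 4 passes from the surfaces to the solution and classifies the real solutions. Section 5 deals with (1+3) dimensions.

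The curvature condition in Lemma 1 below is that of Ref. [7]. The combination of Laurent expansions with Nevanlinna theory follows an idea used by Eremenko for ordinary differential equations [12].

## 2. Zeros and poles of meromorphic solutions

### 2.1 Notation and basic identity

A dot denotes the complex bilinear product $a\cdot b=-a_0b_0+a_1b_1+a_2b_2$, and $\nabla$ the corresponding gradient. The expression $\Delta\log f=\Delta f/f-\nabla f\cdot\nabla f/f^2$ is single valued. A surface is *characteristic* if its normal is null everywhere. A characteristic plane is called a *null plane*.

Write $w=B/A$, where $A$ and $B$ are entire and have no common factor at any point. Eq. (5) gives

$$w+2\Delta\log A=\frac1w+2\Delta\log B\equiv\rho. \tag{6}$$

The first expression is holomorphic where $A\neq0$, and the second where $B\neq0$. The set $A=B=0$ has codimension at least two, so $\rho$ is entire.

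Let $Z=\{AB=0\}$, taken without multiplicities. Its irreducible components form a locally finite family of closed analytic surfaces, called simply *components*. The symmetry $w\to1/w$ interchanges $A$ and $B$. Any one component may therefore be assumed to lie in $A=0$.

### 2.2 Shape of a single component

A surface is *developable* if its Gauss map has rank at most one.

**Lemma 1.** *Every component is developable. A non-characteristic component has multiplicity two. A characteristic component has multiplicity one, is not a plane, and has rulings along its null normals. Also, if a polynomial $P\not\equiv0$ obeys $\Delta\log P=0$, its zero set is a union of null planes.*

*Proof.* Near a generic point of a component $S$, write $A=h^m\times(\text{unit})$ with $dh\neq0$. Then $w$ has a pole of order $m$, and Eq. (6) gives

$$w=2m\left(\frac{\nabla h\cdot\nabla h}{h^2}-\frac{\Delta h}{h}\right)+\text{holomorphic terms}. \tag{7}$$

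If $S$ is not characteristic, then $m=2$. Use the coordinates $Y+s\,n(Y)$, where $Y\in S$ and $n$ is a unit normal. With $K=dn$, $\kappa_1=\operatorname{tr}K$ and $\kappa_2=\operatorname{tr}K^2$,

$$\Delta=\partial_s^2+\big(\kappa_1-\kappa_2s+O(s^2)\big)\partial_s+\Delta_s,\qquad w=\frac4{s^2}\,e^{as+bs^2+\cdots}. \tag{8}$$

Here $\Delta_s$ is the Laplacian of the parallel surface, and $a,b$ are functions on $S$. The orders $s^{-1}$ and $s^0$ of Eq. (5) yield

$$a=-\kappa_1,\qquad 2\kappa_2+2b+\kappa_1a=2b+a^2. \tag{9}$$

Hence $\kappa_2=\kappa_1^2$, that is, $\det K=0$.

If $S$ is characteristic, then $\nabla h\cdot\nabla h=\lambda h$ with $\lambda$ holomorphic. Let $H$ be the Hessian of $h$. Differentiation gives $2H(\nabla h,\cdot)=\lambda\,dh$ on $S$. The tangent vector $\nabla h$ thus lies in the kernel of the second fundamental form, and $S$ is developable.

Choose a unit tangent vector $e$, and a null vector $n'\perp e$ with $n'\cdot\nabla h=1$. On $S$,

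$$\Delta h-\lambda=2H(\nabla h,n')+H(e,e)-\lambda=H(e,e). \tag{10}$$

So $\Delta\log h=(\Delta h-\lambda)/h$ has at most a simple pole. The pole is absent exactly when the second fundamental form vanishes, that is, when $S$ is a plane. Eq. (7) now gives $m=1$ and excludes planes.

The same computation shows that $\Delta\log P$ has a pole along every component of $P=0$ that is not a null plane. ∎

The classical classification of developable surfaces holds in the holomorphic setting [13]. An irreducible developable surface in $\mathbb C^3$ is a plane, a cylinder, a cone, or a *tangent surface*. The last means that it contains the tangent lines of a curve germ $c(\tau)$, with $c',c'',c'''$ linearly independent.

Below, cylinders and cones are understood to be non-planar. By Chow's theorem, a closed analytic cone is algebraic. Every line on a cylinder or a cone is a ruling, since otherwise the rulings through that line would sweep out a plane.

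A characteristic component cannot be a cylinder, because its normal would have a constant direction. It is therefore a light cone or the tangent surface of a null curve.

### 2.3 Leading terms

Choose local holomorphic coordinates. Assign positive weights to all three, or to two of them, the third then being a parameter of weight zero. For a holomorphic germ $f$, let $\nu(f)$ be the lowest weight in its Taylor expansion, and $f_0$ the sum of the terms of that weight. Put $\nu(w)=\nu(B)-\nu(A)$.

**Lemma 2.** *Suppose that $\Delta=L+R$, where $L$ lowers weights by exactly $\omega>0$ and $R$ lowers them by less. Then $|\nu(w)|\le\omega$, and*

$$L\log A_0\not\equiv0\ \Rightarrow\ \nu(w)=-\omega,\qquad L\log B_0\not\equiv0\ \Rightarrow\ \nu(w)=+\omega. \tag{11}$$

*Proof.* Multiplying Eq. (6) by $A^2$ gives

$$AB=\rho A^2-4A\Delta A+\Delta(A^2). \tag{12}$$

The right-hand side has weight at least $2\nu(A)-\omega$. Its part of that weight is $-2A_0^2L\log A_0$. This proves $\nu(w)\ge-\omega$ and the first implication. The rest follows by symmetry. ∎

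**Lemma 3.** *Suppose that no characteristic component passes through a singular point of $Z$. Then the tangent cone of $Z$ at that point contains a null plane.*

*Proof.* Use Cartesian coordinates centered at the point, all of weight one. Then $L=\Delta$ and $\omega=2$. By symmetry, assume $\nu(A)\ge\nu(B)$. Eq. (11) forces $\Delta\log B_0=0$. If $B_0$ is not constant, Lemma 1 supplies the null plane.

If $B_0$ is constant, then $\nu(A)\le2$. All multiplicities equal two, so locally $A=F^2$ with $\nu(F)=1$. Then $Z$ is smooth at the point, contrary to the assumption. ∎

The characteristic components are controlled by the next lemma, which is proved in Appendix I.

**Lemma 4.** *(a) No component is the tangent surface of a null curve. (b) If a component is a light cone, and $\gamma$ is an irreducible curve on it other than a ruling, then $Z$ is smooth at the generic points of $\gamma$.*

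## 3. Arrangement of the components

### 3.1 Singular curves

**Lemma 5.** *Every irreducible curve in the singular locus of $Z$ is a straight line.*

*Proof.* Suppose that $\gamma$ is such a curve and is not a line. By Lemma 4, no characteristic component contains $\gamma$. By Lemma 3, the tangent cone of $Z$ contains a null plane at every generic point of $\gamma$.

Near a generic point, choose coordinates $(\sigma,z_1,z_2)$ with $\gamma=\{z_1=z_2=0\}$ and with the $z_2$-axis outside the tangent cone. There $Z$ has constant multiplicity along $\gamma$. It is the zero set of a Weierstrass polynomial in $z_2$, whose discriminant is a power of $z_1$ times a unit. By Puiseux's theorem with a parameter, $Z$ is a finite union of branches

$$z_1=s^\mu,\qquad z_2=s^\mu\varphi(s,\sigma), \tag{13}$$

with $\varphi$ holomorphic. The tangent cone at the point $\sigma$ of $\gamma$ is the union of the planes $dz_2=\varphi(0,\sigma)\,dz_1$.

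On the branch (13), the one-form

$$dz_2-\left(\varphi+\frac s\mu\,\partial_s\varphi\right)dz_1-s^\mu\,\partial_\sigma\varphi\,d\sigma \tag{14}$$

defines a normal vector $N(s,\sigma)$. It is holomorphic and nonzero also at $s=0$, where it is normal to the corresponding plane of the tangent cone. As there are finitely many branches, $N(0,\sigma)$ is null for all $\sigma$ on one of them. Fix this branch, and rescale $N$ so that one of its Cartesian components equals 1. Developability reads

$$\partial_sN\wedge\partial_\sigma N=0. \tag{15}$$

Suppose that $N(0,\sigma)$ is not constant. Near a point where $\partial_\sigma N(0,\sigma)\ne0$, the map $N$ has constant rank one. Its image is then the curve $N(0,\cdot)$, so $N\cdot N\equiv0$. The branch would be characteristic, which has been excluded. The same contradiction arises if $N$ is constant on the whole branch. Therefore

$$N=N_0+s^jN_1(\sigma)+O(s^{j+1}),\qquad j\ge1,\quad N_1\not\equiv0, \tag{16}$$

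with $N_0$ constant. The order $s^{2j-1}$ of Eq. (15) gives $N_1\wedge N_1'=0$, so $N_1$ has a constant direction. By the normalization of $N$, this direction differs from that of $N_0$.

Let $X(s,\sigma)$ be the position vector on the branch. The relations $N\cdot\partial_sX=N\cdot\partial_\sigma X=0$ imply

$$\partial_sN\cdot\partial_\sigma X=\partial_\sigma N\cdot\partial_sX. \tag{17}$$

The order $s^{j-1}$ of Eq. (17) shows that $N_1$ is orthogonal to the tangent of $\gamma$. So is $N_0$. The tangent of $\gamma$ therefore has a constant direction, and $\gamma$ is a line. ∎

Lemma 5 has two consequences.

First, there are no tangent surfaces, because $Z$ would be singular along the curve $c$, which is not a line. Indeed, let $h$ be a local equation of $Z$ at a point of $c$, with Hessian $H$. The orders $s$, $s^2$, $s^3$ of $h(c+sc')=0$ give

$$dh(c')=0,\qquad H(c',c')=0,\qquad d^3h(c',c',c')=0. \tag{18}$$

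Differentiation along $c$ yields, in turn, $dh(c'')=0$, $H(c',c'')=0$ and $dh(c''')=0$. Hence $dh=0$.

Second, the intersection of two distinct components is empty or has pure dimension one, and it lies in the singular locus. It is therefore a countable union of lines. If one of the two components is a cylinder or a cone, these lines are among its rulings.

### 3.2 Global structure

**Lemma 6.** *Either $Z$ is algebraic, or all its components are invariant under translations along one vector $k\ne0$.*

*Proof.* Every component is a plane, a cylinder or a cone. There are three cases.

*Case 1: some component $S$ is a cone.* Put its vertex at the origin. Then $S=\{P=0\}$, with $P$ irreducible and homogeneous of degree at least two. Let $S'$ be another component.

Suppose that $S'$ is a cylinder with direction $k$. All but countably many of its rulings miss $S$. A polynomial without zeros on a complex line is constant on that line, so $\partial_kP$ vanishes on $S'$. The homogeneous polynomial $\partial_kP$ is not identically zero, because $S$ is not a cylinder. Hence $S'$ is a plane or a cone, a contradiction.

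Thus $S'$ is a plane or a cone, and is algebraic. If it missed $S$, then $P$ would be constant on each line in $S'$, and so equal to a nonzero constant on $S'$. The nonzero level sets of $P$ are smooth, so $S'$ would be a plane. By homogeneity, $P$ would then be a power of a linear form, which is false.

It follows that $S'$ contains a ruling of $S$ and passes through the origin. By local finiteness there are finitely many components, and $Z$ is algebraic.

*Case 2: there are no cones, and some component $S$ is a cylinder with direction $k$.* A plane component must be parallel to $k$, since otherwise it would cut every ruling of $S$.

Suppose that another cylinder $S'$ has a different direction. In suitable linear coordinates,

$$S=\{f(z_1,z_2)=0\},\qquad S'=\{\tilde f(z_1,z_3)=0\}, \tag{19}$$

with $f,\tilde f$ entire. Let $U$ and $U'$ be the sets of values of $z_1$ on $S$ and $S'$. Neither surface is a plane, so both sets are open and nonempty.

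The set $U$ is also dense. To see this, choose $b$ with $f(\cdot,b)\not\equiv0$. On the connected set $\Omega=\{z_1:f(z_1,b)\ne0\}$, let $R(z_1)$ be the distance from $b$ to the nearest zero of $f(z_1,\cdot)$. This is the Hartogs radius of $1/f$. By Hartogs' theorem, $-\log R$ is subharmonic or identically $-\infty$. If $U$ missed a disc, $-\log R$ would equal $-\infty$ on an open set, hence throughout $\Omega$. The open set $U$ would then lie in the discrete set $\mathbb C\setminus\Omega$, which is impossible.

Consequently $U\cap U'$ is uncountable. By Eq. (19), each of its elements is a value of $z_1$ on $S\cap S'$. But $S\cap S'$ is a countable union of rulings of $S$, and $z_1$ is constant on each. This contradiction shows that all components are parallel to $k$.

*Case 3: all components are planes, or $Z$ is empty.* None of the planes is null, by Lemma 1. By Lemma 3, no two of them meet. They are therefore parallel. ∎

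## 4. Reduction to two dimensions

### 4.1 Proof of Theorem 1

Let $T=m+N$ be the Nevanlinna characteristic on $\mathbb C^3$, the sum of the proximity and counting functions. Assume that $w$ is not constant. Denote by $E(r)$ any quantity that is $O(\log^+T(r,w)+\log r)$ outside a set of radii of finite measure. Besides the first main theorem, the following standard facts are used [14,15].

- The lemma on the logarithmic derivative: $m(r,\partial^\alpha w/w)=E(r)$ for every multi-index $\alpha$.
- If the pole divisor of $w$ is algebraic, then $N(r,w)=O(\log r)$.
- If $\liminf_{r\to\infty}T(r,w)/\log r<\infty$, then $w$ is rational. In particular, this holds if $T(r,w)=E(r)$.

For a constant vector $k$, put $\psi=\partial_kw/w$. Differentiation of Eq. (5) gives

$$2\Delta\psi=\left(w+\frac1w\right)\psi. \tag{20}$$

First, $w$ cannot be rational. Define the degree of a rational function as that of its numerator minus that of its denominator. Each differentiation lowers the degree by at least one. Choose $k$ with $\psi\not\equiv0$. By Eqs. (5) and (20), both $w-1/w$ and $w+1/w$ have degree at most $-2$. Then $w$ and $1/w$ both have negative degree, which is absurd.

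Next, $Z$ cannot be algebraic. By Eq. (5), $w-1/w$ is a polynomial in the ratios $\partial^\alpha w/w$. Since $|w|\le1+|w\pm1/w|$, it follows that $m(r,w)=E(r)$. If $Z$ were algebraic, then $T(r,w)=E(r)$, and $w$ would be rational.

By Lemma 6, all components of $Z$ are therefore invariant along some $k\ne0$. For this $k$, the function $\psi$ has no pole on any component, so it is entire. Both $\psi$ and $\Delta\psi$ are entire and are polynomials in the ratios $\partial^\alpha w/w$. Hence

$$T(r,\psi)=E(r),\qquad T(r,\Delta\psi)=E(r). \tag{21}$$

If $\psi\not\equiv0$, Eq. (20) yields

$$T(r,w)\le T\!\left(r,w+\frac1w\right)+O(1)=T\!\left(r,\frac{2\Delta\psi}{\psi}\right)+O(1)=E(r). \tag{22}$$

Again $w$ would be rational. Thus $\psi\equiv0$. ∎

### 4.2 Real solutions

**Theorem 2.** *Let $u$ be a smooth, real, meromorphic solution of Eq. (3) on $\mathbb R^{1+2}$. After a Lorentz transformation, it has one of the following forms:*

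1. *$u=U(x,y)$, where $U$ solves Eq. (2). This is the case $v<c$.*
2. *$u=U(t,x)$, where $U$ solves Eq. (1). This is the case $v>c$.*
3. *$u=U(y;t-x)$, where $\partial_y^2U=\sin U$ for each value of $t-x$. This is the case $v=c$.*

*Conversely, every function of one of these forms solves Eq. (3). If $u$ has finite energy at every time, then $u$ is a constant multiple of $2\pi$.*

*Proof.* Since $u$ is real, the real and imaginary parts of $k$ both annihilate it, and $k$ may be taken real. The solution then propagates rigidly at the speed $v=(k_1^2+k_2^2)^{1/2}/|k_0|$, regarded as infinite if $k_0=0$. A Lorentz transformation makes $k$ proportional to $(1,0,0)$, $(0,0,1)$ or $(1,1,0)$. Substitution in Eq. (3) gives the three forms and the converse.

Now let the energy be finite. If $k_0=0$, the energy density is constant along a spatial direction, so it vanishes. Otherwise, after a rotation, $u=U(x-vt,y)$. Put $\beta=1-v^2$ and $W=1-\cos U$. Eq. (3) implies

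$$\begin{aligned}\partial_x\left(\tfrac12\beta U_x^2-\tfrac12U_y^2-W\right)+\partial_y(U_xU_y)&=0,\\ \partial_x(\beta U_xU_y)+\partial_y\left(\tfrac12U_y^2-\tfrac12\beta U_x^2-W\right)&=0.\end{aligned} \tag{23}$$

The components of an integrable, divergence-free vector field on the plane have zero integrals. Adding the two diagonal entries in Eq. (23), as in Derrick's argument, gives $\iint W=0$. Hence $U$ is a constant multiple of $2\pi$. ∎

Thus, no lump, ring or localized breather of finite energy can be written as $4\tan^{-1}(g/f)$ with entire $f$ and $g$.

For Hirota solutions, cases 1 and 2 recover the correspondence of Ref. [6]. They also show that a Lorentz transformation suffices for $v>c$, once solutions of Eq. (1) are viewed as independent of $y$. Case 3 is the borderline at which the transformation of Ref. [6] becomes singular.

Meromorphy cannot be replaced by smoothness, since localized Cauchy data generate nontrivial smooth solutions of finite energy. Both exponentials in $\sin u$ are also essential. The Liouville equation $2\Delta\log w=w$ has the same Painlevé condition, Eq. (9). Yet its meromorphic solution $w=-4/(x^2+y^2-t^2)$ is invariant under no translation.

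## 5. (1+3) dimensions

**Theorem 3.** *Let $u$ be a smooth, real, meromorphic solution of*

$$\partial_t^2u-\partial_x^2u-\partial_y^2u-\partial_z^2u+\sin u=0 \tag{24}$$

*that propagates rigidly, in the sense that $\partial_ku=0$ for some real $k\neq0$. After a Lorentz transformation, either $u=U(t,x)$ solves Eq. (1), or*

$$u=U(x,y;t-z), \tag{25}$$

*where $U$ solves Eq. (2) for each value of $t-z$.*

*Proof.* If $k$ is null, transform it to a multiple of $(1,0,0,1)$. Eq. (25) follows, and the $t$- and $z$-derivatives cancel in Eq. (24).

If $k$ is not null, the hyperplane $k^\perp$ is non-degenerate, and $w$ defines a meromorphic solution of Eq. (5) on its complexification. Theorem 1 provides a second direction of invariance $k'\in k^\perp$, which may again be taken real. If the plane spanned by $k$ and $k'$ contains a null vector, the first case applies. Otherwise it is space-like and can be transformed into the $y$-$z$ plane, so that $u=U(t,x)$. ∎

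That Eq. (25) produces solutions is known [9,11]. Theorem 3 says that these solutions and those of Eq. (1) exhaust the rigidly propagating meromorphic ones. In particular, every static meromorphic solution in three space dimensions is constant along some direction.

The theorem covers the branes of Refs. [5,6] whose momenta span a hyperplane. The constraint of Ref. [4] makes that hyperplane null. In a suitable frame, the exponents of the solitons are then

$$x\cos\varphi_i+y\sin\varphi_i+b_i(t-z)+\delta_i. \tag{26}$$

These branes are multi-soliton solutions of Eq. (2) whose phase shifts depend linearly on $t-z$.

Whether every meromorphic solution of Eq. (24) propagates rigidly is not settled here. In four variables, Eq. (9) says only that the scalar curvature of the singular manifold vanishes. This does not supply the rulings on which Section 3 rests.

## Appendix I. Characteristic components: Proof of Lemma 4

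### I.1 Tangent surfaces of null curves

Suppose that $A$ vanishes on the tangent surface of a null curve $c(\tau)$. The only null vectors orthogonal to $c'$ are its multiples, so $c''\cdot c''\neq0$. Choose the parameter so that $c''\cdot c''=1$. Let $e_1=c'$ and $e_2=c''$, and let $e_3$ be the null vector with $e_1\cdot e_3=1$ and $e_2\cdot e_3=0$. For some function $\kappa(\tau)$,

$$e_1'=e_2,\qquad e_2'=\kappa e_1-e_3,\qquad e_3'=-\kappa e_2. \tag{I.1}$$

Introduce coordinates by $X=c(\tau)+p\,e_2+q\,e_3$, and put $J=1+\kappa p$. The metric is

$$2J\,d\tau\,(dq-p\,d\tau)+(dp-\kappa q\,d\tau)^2, \tag{I.2}$$

so that

$$\Delta=J^{-1}\left(\partial_pJ\partial_p+D\partial_q+\partial_qD\right),\qquad D=\partial_\tau+\kappa q\,\partial_p+p\,\partial_q. \tag{I.3}$$

Give $(\tau,p,q)$ the weights $(0,2,3)$. Lemma 2 applies with

$$L=\partial_p^2+2p\,\partial_q^2,\qquad\omega=4. \tag{I.4}$$

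A non-constant weighted homogeneous polynomial $P(p,q)$ is, up to a constant, a product of factors $p$, $q$ and $h=q^2+\alpha p^3$ with $\alpha\neq0$. For these factors,

$$L\log p=-\frac1{p^2},\qquad L\log q=-\frac{2p}{q^2},\qquad L\log h=\frac{(6\alpha-4)\,pq^2+\alpha(4-3\alpha)\,p^4}{h^2}. \tag{I.5}$$

The last numerator is never identically zero, and its weight is lower than that of $h^2$. Each expression thus has a pole along the zero set of its own factor and nowhere else. Consequently, $L\log P\not\equiv0$ for every such $P$.

By Eq. (I.1), the tangent line at $c(\tau+\varepsilon)$ meets the coordinate plane labeled by $\tau$ at

$$p=-\tfrac12\varepsilon^2+O(\varepsilon^3),\qquad q=\tfrac13\varepsilon^3+O(\varepsilon^4). \tag{I.6}$$

Hence $A_0$ is divisible by $9q^2+8p^3$, and $\nu(A)\ge6$. Eq. (11) gives $\nu(w)=-4$, so $\nu(B)\ge2$. Then $B_0$ is also non-constant in $(p,q)$, and Eq. (11) gives $\nu(w)=+4$. This contradiction proves part (a).

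### I.2 Light cones

Let $A$ vanish on a light cone $C$, and work near a generic point of $\gamma\subset C$. The only null direction tangent to $C$ is that of the ruling. So $\gamma$ is not null, and it has two distinct null normal directions.

In suitable complex Cartesian coordinates centered at the vertex, $C$ is given locally by $\xi=0$, where

$$\xi=(X_1^2+X_2^2)^{1/2}-X_0,\qquad\nabla\xi\cdot\nabla\xi=0,\qquad\Delta\xi=(X_1^2+X_2^2)^{-1/2}\neq0. \tag{I.7}$$

Let $\eta$ be a solution of $\nabla\eta\cdot\nabla\eta=0$ that vanishes on $\gamma$, with nonzero gradient along the other null normal. It exists by the Cauchy-Kovalevskaya theorem, applied on a non-characteristic surface through $\gamma$. Complete $\xi,\eta$ to a coordinate system by a parameter $\sigma$ along $\gamma$.

In these coordinates, $\Delta$ contains neither $\partial_\xi^2$ nor $\partial_\eta^2$. For $0<\theta<1$, give $(\xi,\eta,\sigma)$ the weights $(\theta,1-\theta,0)$, and write $\nu_\theta$ for $\nu$. Lemma 2 applies with

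$$L=g(\sigma)\,\partial_\xi\partial_\eta,\qquad g\neq0,\qquad\omega=1. \tag{I.8}$$

Call $\theta$ *critical* if $A_0$ or $B_0$ is not a monomial in $\xi,\eta$. Critical values correspond to edges of the Newton polygons of $A$ and $B$, so they are finite in number. At such a value, for generic $\sigma$, one of the leading terms has a factor $\xi^j-\alpha\eta^l$ with $\alpha\ne0$ and $j,l\ge1$. The operator $\partial_\xi\partial_\eta\log$ produces a double pole along this factor. By Eq. (11),

$$\nu_\theta(w)=\pm1\quad\text{at every critical }\theta. \tag{I.9}$$

By Lemma 1, $A=\xi\tilde A$, where neither $\tilde A$ nor $B$ vanishes identically on $C$. The residue of Eq. (6) along $C$ gives

$$B=-2(\Delta\xi)\,\tilde A\quad\text{on }\xi=0. \tag{I.10}$$

So $B$ and $\tilde A$, restricted to $\xi=0$, vanish to the same order $m$ in $\eta$. For $\theta$ close to 1, the leading monomials of $A$ and $B$ are therefore $\xi\eta^m$ and $\eta^m$, and $\nu_\theta(w)=-\theta$.

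As $\theta$ decreases, these monomials remain the leading ones until a critical value $\theta_0$ is reached. By continuity, $\nu_{\theta_0}(w)=-\theta_0$, which contradicts Eq. (I.9). Hence there are no critical values.

Letting $\theta\to0$ shows that $\eta^m$ divides both $A$ and $B$. These have no common factor, so $m=0$. Thus $B$ and $\tilde A$ are nonzero at the generic points of $\gamma$, where $Z$ coincides with the smooth surface $\xi=0$. This proves part (b). ∎

## References

[1] R. Hirota, J. Phys. Soc. Japan **33**, 1459 (1972).

[2] M. J. Ablowitz, D. J. Kaup, A. C. Newell and H. Segur, Phys. Rev. Lett. **30**, 1262 (1973).

[3] R. Hirota, J. Phys. Soc. Japan **35**, 1566 (1973).

[4] K. K. Kobayashi and M. Izutsu, J. Phys. Soc. Japan **41**, 1091 (1976).

[5] Y. Zarmi, *On multi-soliton solutions of the Sine-Gordon equation in more than one space dimension*, arXiv:1304.1028 (2013).

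[6] Y. Zarmi, *Sine-Gordon equation in higher dimensions: A fresh look at integrability*, arXiv:1405.0154 (2014).

[7] J. Weiss, *The sine-Gordon equations: Complete and partial integrability*, J. Math. Phys. **25**, 2226 (1984).

[8] N. Euler and O. Lindblom, *n-Dimensional Bateman equation and Painlevé analysis of wave equations*, arXiv:nlin/0001022 (2000).

[9] A. M. Grundland, J. Harnad and P. Winternitz, J. Math. Phys. **25**, 791 (1984).

[10] E. L. Aero, A. N. Bulygin and Yu. V. Pavlov, Teor. Mat. Fiz. **158**, 370 (2009).

[11] O. V. Kaptsov, *First-order differential constraints for the nonlinear wave equation: wave fronts, admissible nonlinearities and exact solutions*, arXiv:2610.30629 (2026).

[12] A. Eremenko, *Meromorphic traveling wave solutions of the Kuramoto-Sivashinsky equation*, J. Math. Phys. Anal. Geom. **2**, 278 (2006).

[13] G. Fischer and J. Piontkowski, *Ruled Varieties* (Vieweg, 2001).

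[14] A. Vitter, *The lemma of the logarithmic derivative in several complex variables*, Duke Math. J. **44**, 89 (1977).

[15] J. Noguchi and J. Winkelmann, *Nevanlinna Theory in Several Complex Variables and Diophantine Approximation* (Springer, 2014).
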